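\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{huynh}{Statement (H)}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}

\title{HYPERBOLIC DEFORMATIONS OF LOW DEGREE:\\
A SHORT PROOF IN HIGH DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every hypersurface of degree
$q\geq150(n+2)\log(32q)$ in $\PP^{n+1}(\C)$ lies in a pencil whose other
members are all hyperbolic. This yields Huynh's theorem on deformations of
$q\geq(\frac{n+3}{2})^2$ hyperplanes for $n\geq13000$. Finitely many pairs
$(n,q)$ of that theorem are not reached.
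\end{abstract}

\section{Introduction and the main result}

Kobayashi's conjecture \cite{Ko} predicts the hyperbolicity of a general
hypersurface of large degree in $\PP^{n+1}(\C)$. Proofs in high degree are due
to Siu \cite{Siu} and Brotbek \cite{Bk}. Recently, Guo, Hou and Xie \cite{GHX}
showed that for $n+1\geq9\cdot10^{13}$, the nonhyperbolic hypersurfaces of
degree $d\geq2n$ form a set of real Hausdorff codimension $2(d-2n+1)$. In high
degree they obtain the same formula for $n\geq7$.

As for examples, Masuda and Noguchi \cite{MN} found some in every dimension.
Siu and Yeung \cite{SY}, and then Shiffman and Zaidenberg \cite{SZ}, brought the
degree down to $16n^2$ and $4n^2$. Duval \cite{Du} obtained a hyperbolic sextic
surface by deforming six planes. Extending that method, Huynh \cite{Hu} stated
the following as his main theorem.

\begin{huynh}
Let $\{h_i=0\}$, $1\leq i\leq q$, be $q\geq(\frac{n+3}{2})^2$ hyperplanes of
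$\PP^{n+1}(\C)$, no $n+2$ of which meet. There is a form $s$ of degree $q$,
nonzero at every point where $n+1$ of them meet, such that
$\{\epsilon s+\prod_ih_i=0\}$ is hyperbolic for all small $\epsilon\neq0$.
\end{huynh}

We prove the following, with no induction on strata and no case analysis.

\begin{mainthm}
Let $n\geq1$ and $q\geq150(n+2)\log(32q)$, and let $P$ be any form of degree $q$
on $\C^{n+2}$. For Lebesgue almost every form $s$ of degree $q$, the hypersurface
\[
\Sigma_\epsilon=\{\epsilon s+P=0\}\subset\PP^{n+1}(\C)
\]
is hyperbolic for every complex $\epsilon\neq0$.
\end{mainthm}

\begin{cor}
Statement (H) holds for $n\geq13000$, and for all but finitely many pairs $(n,q)$.
\end{cor}

Indeed, take $P=\prod_ih_i$, and note that almost every $s$ is nonzero at the
finitely many prescribed points. The function $q/\log(32q)$ increases to
infinity. So the hypothesis holds for all large $q$, and it holds for all
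$q\geq(\frac{n+3}{2})^2$ as soon as $n+3\geq600\log\big(8(n+3)^2\big)$. This is
true for $n\geq13000$.

\medskip
\textit{What is not proved.} This note falls short of (H) at full strength. It
does not treat the pairs with $n<13000$ and
$(\frac{n+3}{2})^2\leq q<150(n+2)\log(32q)$.

We do not appeal to \cite{Hu} for these pairs, because one step there appears
unjustified when $n\geq3$. We use the notation of that paper. In the proof of its
Lemma~3.2, case $K=I$, inclusion (3.6) is applied to every index
$i\notin I_{D_l}$, although it was established only for indices in $J$. The
induction needs sets $J$ that omit some index $y\notin I$, since Case~1 produces
them. For such a $J$ there is no constraint along $H_y$, while points of
$D_l\cap S_\epsilon$ accumulate on $D_l\cap H_y$ outside $S$. The limit curve is
therefore not shown to lie in a complement of the form (3.3). We could not repair
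this step. The objection concerns the proof only, and it does not arise for $n=2$.

\medskip
\textit{Origin of the ideas.} The closest work is \cite{GHX}. Wherever its
codimension formula applies and exceeds $2$, it already gives our conclusion, so
our contribution is a short proof rather than a better bound. From the outline in
\cite[\S2]{GHX} we take the following ideas: truncating discs cut from Brody
curves, adding a dual tuple to forbid common zeros, selecting first variations by
the coarea formula with a plurisubharmonic weight, and testing them on binary
forms. The obstruction to such variations goes back to Clemens \cite{Cl}, and for
entire curves to \cite{DPP}. The difference lies mainly in the last step. There, a
matrix factorization and one Cauchy transform replace the limit currents and the
height theory of \cite{GHX}.

\section{Preparations}

Put $N=n+2$. Spaces of forms carry unitarily invariant Hermitian norms, and $\D_r$
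is the closed disc $\{|z|\leq r\}$. For a vector valued map $g$, continuous on
$\D_{1/2}$ and holomorphic inside, set
\[
\mu(g)=\frac1{2\pi}\int_0^{2\pi}\log\|g(\tfrac12e^{i\theta})\|\,d\theta,
\qquad
\tau(g)=\mu(g)-\log\|g(0)\|\quad\text{if }g(0)\neq0.
\]
By subharmonicity, $\tau(g)\geq0$.

\subsection{Discs cut from a Brody curve}

An \textsl{entire curve} is a nonconstant holomorphic map defined on $\C$. By
Brody's theorem \cite{Br}, a nonhyperbolic projective variety contains an entire
curve with bounded Fubini--Study derivative.

\begin{lem}\label{disc}
Let $F$ be a form on $\C^N$ whose projective zero set is not hyperbolic. For
infinitely many integers $T>0$, there is a $\C^N$-valued map $f$, holomorphic near
$\D_1$, such that $\tau(f)\geq T$ and
\[
F(f)=0,\qquad e^{-17T}\leq\|f\|\leq1,\qquad\|f'\|\leq100\qquad\text{on }\D_1.
\]
\end{lem}

\begin{proof}
Lift a curve given by Brody's theorem to $g\colon\C\to\C^N\setminus\{0\}$, and put
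$u=\log\|g\|$. Then $\Delta u\geq0$ is bounded and not identically zero. By
Jensen's formula, the mean of $u$ on the circle $|z-w|=R$ exceeds $u(w)$ by
\[
t(w,R)=\frac1{2\pi}\int_\C\log^+\frac{R}{|z-w|}\,\Delta u(z).
\]
The function $t(R)=\sup_wt(w,R)$ tends to infinity and is $O(R^2)$. Since
$4.04^2<16.5$, there are arbitrarily large $R$, and centers $w$, with
$t(4.04R)<16.5\,t(w,R)$. For large $R$, the integer $T=\lfloor t(w,R)\rfloor$ is
large and satisfies $t(4.04R)\leq17T$.

On the disc $|z-w|<2.02R$, choose $h$ holomorphic such that $\operatorname{Re}h$
has boundary values $u$. The Green function of this disc with pole $z_0$ is at
most $\log(4.04R/|z-z_0|)$. Hence $0\leq\operatorname{Re}h-u\leq t(4.04R)$. Take
$f(z)=(e^{-h}g)(w+2Rz)$ for $|z|<1.01$. Then $\tau(f)=t(w,R)$, and Cauchy's
estimate bounds $f'$.
\end{proof}

\subsection{A quantitative Sard lemma}

Let $v_k(r)=\pi^kr^{2k}/k!$. We use three classical facts, the first two from
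Lelong's theory \cite[Ch.~III]{De} and the third from \cite[\S12.3]{Fu}. Let $Y$
be an affine algebraic set of pure dimension $k$.
\begin{itemize}
\item The volume of $Y$ in a ball of radius $r$ is at most $v_k(r)\deg Y$.
\item If $\psi\geq0$ is plurisubharmonic and $y\in Y$, then
$\int_{Y\cap B(y,r)}\psi\geq v_k(r)\,\psi(y)$.
\item The degrees of the irreducible components of a set defined by equations of
degrees $d_i$ add up to at most $\prod_id_i$.
\end{itemize}
The next lemma isolates the selection argument of \cite[\S2.4]{GHX}. It is in the
spirit of Yomdin's work \cite{Yo}.

\begin{lem}\label{sard}
Let $V\oplus W$ be an orthogonal sum of Hermitian spaces, of total dimension $D$,
with $\dim V=M$. Let $Z$ be an algebraic subset whose components have total degree
at most $\delta$, and let $\psi\geq0$ be plurisubharmonic on $V\oplus W$. Suppose
that the projection $E\subset V$ of the compact set
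$\{\zeta\in Z:\|\zeta\|\leq r,\ \psi(\zeta)\geq1\}$ has positive volume. Put
$r'=(D+1)r$. Then some component of $Z$ has a regular point $\zeta$ with
$\|\zeta\|\leq r'$ and
\[
\psi(\zeta)\,\sigma_1^2\cdots\sigma_M^2\geq\frac{\vol E}{e^2\,\delta\,(\pi r'^2)^M},
\]
where the $\sigma_i\leq1$ are the singular values of the projection from the
tangent space at $\zeta$ to $V$.
\end{lem}

\begin{proof}
Choose a component $Z'$ whose contribution $E'$ to $E$ satisfies
$\vol E'/\deg Z'\geq\vol E/\delta$, and write $\dim Z'=M+k$. For almost every
$s\in E'$, the fiber of $Z'$ over $s$ has pure dimension $k$ and meets the
singular locus of $Z'$ in smaller dimension. The integral of $\psi$ over this
fiber inside $B(0,r')$ is at least $v_k(Dr)$. The coarea formula gives
\[
\int_{Z'\cap B(0,r')}\psi\,\sigma_1^2\cdots\sigma_M^2\geq v_k(Dr)\vol E'.
\]
The domain of integration has volume at most $v_{M+k}(r')\deg Z'$. Divide, and use
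$(1+1/D)^{2k}\leq e^2$.
\end{proof}

\subsection{Approximate kernels and division}

The matrix Fej\'er--Riesz theorem (see \cite{DR}) says that a matrix trigonometric
polynomial which is positive definite on a circle equals $\Theta^*\Theta$ there,
for some matrix polynomial $\Theta(z)$ invertible on the closed disc.

\begin{lem}\label{kernel}
Let $B$ be a Hermitian space of dimension $b>0$. Let $\xi(z)\colon B\to\C^N$ be
linear maps, polynomial in $z$, with $\|\xi\|\leq A$ on $\D_{1/2}$. There is a
$B$-valued map $Q$, holomorphic near $\D_{1/2}$, with
\[
\|Q\|^2+\|\xi Q\|^2\leq1\ \text{ on }\D_{1/2},\qquad\|Q(0)\|\geq(1+A^2)^{-N/(2b)}.
\]
\end{lem}

\begin{proof}
Write $I+\xi^*\xi=\Theta^*\Theta$ on $|z|=\frac12$. As $\xi$ has rank at most $N$,
we have $|\det\Theta|^2\leq(1+A^2)^N$ on this circle, hence at $0$. So some unit
vector $v$ satisfies $\|\Theta(0)^{-1}v\|\geq(1+A^2)^{-N/(2b)}$. Take
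$Q=\Theta^{-1}v$. The subharmonic function $\|Q\|^2+\|\xi Q\|^2$ equals $1$ on the
circle.
\end{proof}

The next lemma uses the Koszul correction familiar from the corona problem
\cite{Ho}. As in Skoda's division theorem, the exponent of the loss does not grow
with $d$.

\begin{lem}\label{division}
Let $r\leq1$. Let $g$ and $\varphi$ be holomorphic near $\D_r$, with values in
$\C^k$ and $\C$. Suppose that $0<\alpha\leq\|g\|\leq A$, $\|g'\|\leq A$ and
$|\varphi|\leq\beta\|g\|^d$ on $\D_r$, where $d\geq1$. Then there are forms $K_z$
of degree $d$ on $\C^k$, continuous in $z\in\D_r$ and holomorphic inside, with
\[
K_z(g(z))=\varphi(z),\qquad\|K_z\|\leq C(k,d)\,\beta\,(A/\alpha)^2.
\]
\end{lem}

\begin{proof}
Let $\ell_z(x)=\sum_ix_i\bar g_i/\|g\|^2$. The form $\varphi\ell^d$ takes the
value $\varphi$ at $x=g$ and has norm at most $C\beta$. Moreover,
\[
\frac{\partial(\varphi\ell^d)}{\partial\bar z}
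=\sum_{i,j}(x_ig_j-x_jg_i)\,\omega_{ij},
\qquad
\omega_{ij}=d\cdot\varphi\,\ell^{d-1}\,\frac{\overline{g_i'\,g_j}}{\|g\|^4},
\qquad
\|\omega_{ij}\|\leq\frac{C\beta A}{\alpha^2}.
\]
The Cauchy transform $u_{ij}$ of $\omega_{ij}$ on $\D_r$ is continuous, is bounded
by $2\sup\|\omega_{ij}\|$, and solves $\partial u_{ij}/\partial\bar z=\omega_{ij}$.
Take $K=\varphi\ell^d-\sum_{i,j}(x_ig_j-x_jg_i)\,u_{ij}$.
\end{proof}

\subsection{Choice of two coordinates}

\begin{lem}\label{pencil}
If $p\colon\C\to\C^N$ is a nonzero polynomial map of degree less than $m$, then in
suitable unitary coordinates $\|p\|\leq C(N)\sqrt m\,\|(p_1,p_2)\|$ on $\C$.
\end{lem}

\begin{proof}
The image of $[p]$ lies in a projective curve of degree at most $m$, whose area is
$O(m)$. By Lelong's lower bound for the area in a ball, a maximal
$\theta$-separated subset of this curve has $O(m\theta^{-2})$ points. In random
unitary coordinates, the $1$-Lipschitz function $\|(x_1,x_2)\|/\|x\|$ is smaller
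than $2\theta$ at a given point with probability $O(\theta^4)$. Let $\theta$ be a
small constant times $m^{-1/2}$. Then some choice of coordinates makes this
function at least $2\theta$ on the subset, hence at least $\theta$ on the curve.
\end{proof}

\section{Proof of the Main Theorem}

Let $V$ be the space of forms of degree $q$ on $\C^N$. Call $s\in V$ \textsl{bad}
if $\{s+\lambda P=0\}$ is not hyperbolic for some $\lambda\in\C$. It suffices to
show that the bad forms have measure zero. For a large integer $T$, put
\[
\eta=e^{-51T},\qquad m=74qT,\qquad\Lambda=(2q+2)^{74T}.
\]
The hypothesis on $q$ forces $q>4500$. Since $74\log2>51.29$ and
$148\log(2q+2)+408<150\log(32q)$, we obtain
\begin{equation}\label{numbers}
2^{-m}\Lambda\leq\eta^{q+3},
\qquad
\kappa:=\frac{2N}{q}\big(74\log(2q+2)+204\big)<1.
\end{equation}

\textit{Reduction to a volume estimate.} Consider quadruples
$\zeta=(s,\lambda,p,c)$, where $s\in V$, $\lambda\in\C$, and
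$p,c\colon\C\to\C^N$ are polynomial maps of degree less than $m$. Let $Z$ be the
algebraic set defined by
\begin{equation}\label{Z}
(s+\lambda P)(p)\equiv0,\qquad\textstyle\sum_ic_ip_i\equiv\eta\pmod{z^m}.
\end{equation}
Its components have total degree at most $(q+1)^m2^m=\Lambda^q$. For each integer
$a$ with $0\leq a\leq17T$, define a Hermitian norm and a plurisubharmonic function
by
\[
\|\zeta\|^2=\|s\|^2+|\lambda|^2+\|p\|_2^2+\|c\|_2^2+e^{2a}\|p(0)\|^2,
\qquad
\psi(\zeta)=\max\{0,\ \mu(p)+a+3-T\},
\]
where $\|\cdot\|_2$ is the $\ell^2$ norm of the coefficients. Let
$E_{T,a}\subset V$ be the projection of
$\{\zeta\in Z:\|\zeta\|\leq T,\ \psi(\zeta)\geq1\}$.

\begin{lem}\label{cover}
Every bad form lies in $\bigcup_aE_{T,a}$ for infinitely many $T$.
\end{lem}

\begin{proof}
Take $T$ large and $f$ as in Lemma~\ref{disc}, for $F=s+\lambda P$. Apply
Lemma~\ref{division} on $\D_1$ with $g=f$, $d=1$, $\varphi=\eta$,
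$\alpha=e^{-17T}$ and $\beta=e^{-34T}$. It gives holomorphic functions $\gamma_i$,
bounded independently of $T$, with $\sum_i\gamma_if_i=\eta$.

Let $p$ and $c$ be the truncations of $f$ and $\gamma$ modulo $z^m$, and let
$a=\lfloor-\log\|f(0)\|\rfloor$. Then $\zeta=(s,\lambda,p,c)$ lies in $Z$. By
Parseval's identity, $\|\zeta\|$ is bounded independently of $T$. On $\D_{1/2}$ we
have $\|p-f\|\leq2^{1-m}\leq\frac12\|f\|$. Hence $\mu(p)\geq\mu(f)-1\geq T-a-2$,
that is, $\psi(\zeta)\geq1$.
\end{proof}

\begin{lem}\label{small}
For all large $T$ and all $a$, one has $\vol E_{T,a}<T^{-3}$.
\end{lem}

\begin{proof}
Suppose that $\vol E_{T,a}\geq T^{-3}$. We write $X\lesssim Y$ for $X\leq CT^CY$,
where $C$ depends only on $n$, $q$ and $P$.

\smallskip
\textit{Step 1: a disc with many first variations.} The ambient space of $Z$ has
dimension $O(T)$. Lemma~\ref{sard} therefore gives a point $\zeta=(s,\lambda,p,c)$
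with $\|\zeta\|\lesssim1$ and $\psi(\zeta)\prod_i\sigma_i^2\gtrsim\Lambda^{-q}$.
The norm bound shows that $p$, $p'$ and $c$ are $\lesssim1$ on $\D_1$, that
$\|p(0)\|\lesssim e^{-a}$, and that $\psi(\zeta)\lesssim1$. By \eqref{Z} and the
Schwarz lemma, $|\sum_ic_ip_i-\eta|\lesssim2^{-m}$ on $\D_{1/2}$. Together with
$\psi(\zeta)>0$, this gives
\begin{equation}\label{large}
\|p\|\gtrsim\eta\ \text{ on }\D_{1/2},\qquad\tau(p)\geq T-O(\log T).
\end{equation}
Choose coordinates by Lemma~\ref{pencil} and put $g=(p_1,p_2)$. Since
$\|g\|\leq\|p\|\lesssim\|g\|$, the estimates \eqref{large} also hold for $g$.

As $\prod_i\sigma_i^2\gtrsim\Lambda^{-q}$ and $T$ is large, at most $q/2$ of the
$\sigma_i$ are smaller than $1/\Lambda$. So a subspace of $V$ of codimension at
most $q/2$ lifts linearly to tangent vectors $(G,\dot\lambda,\dot p,\dot c)$ of
norm at most $\Lambda\|G\|$. Let $B$ consist of the forms $G$ in this subspace
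that depend only on $x_1,x_2$ and have $\dot\lambda=0$. Then
\[
\dim B\geq(q+1)-q/2-1=q/2.
\]
For $G\in B$, write $\dot p(z)=\xi(z)G$, so that $\|\xi\|\lesssim\Lambda$ on
$\D_1$. Put $F=s+\lambda P$. Differentiating \eqref{Z} gives
$G(g)+dF_p(\xi G)\equiv0\pmod{z^m}$. By the Schwarz lemma and \eqref{numbers},
\begin{equation}\label{variation}
\big|G(g(z))+dF_{p(z)}(\xi(z)G)\big|\lesssim\eta^{q+3}\|G\|
\qquad(G\in B,\ z\in\D_{1/2}).
\end{equation}

\textit{Step 2: a slowly varying binary form that nearly vanishes at $g$.} Apply
Lemma~\ref{kernel} to $\eta^{-4}\xi$. We get forms $Q_z\in B$ with
\[
\|Q_z\|\leq1,\qquad\|\xi(z)Q_z\|\leq\eta^4\qquad(z\in\D_{1/2}),
\qquad
\|Q_0\|\gtrsim(\Lambda\eta^{-4})^{-2N/q}=e^{-\kappa T}.
\]
Take $G=Q_z$ in \eqref{variation} and use \eqref{large}. On $\D_{1/2}$, this gives
\[
|Q_z(g(z))|\lesssim\eta^4\|p(z)\|^{q-1}+\eta^{q+3}\lesssim\eta^3\|g(z)\|^q.
\]

\textit{Step 3: the contradiction.} By Lemma~\ref{division}, there are binary
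forms $K_z$ of degree $q$ with $K_z(g(z))=Q_z(g(z))$ and
$\|K_z\|\lesssim\eta^3\eta^{-2}=\eta$ on $\D_{1/2}$. This is negligible compared
with $\|Q_0\|$, so
\[
\tau(Q-K)\leq\kappa T+O(\log T).
\]
On the other hand, the binary form $Q_z-K_z$ vanishes at $g(z)\neq0$. Hence
\[
Q_z-K_z=\big(g_1(z)x_2-g_2(z)x_1\big)\,U_z,
\]
where $U_z$ is continuous on $\D_{1/2}$ and holomorphic inside. In fixed degrees,
the norm of a product of forms is comparable to the product of their norms.
Therefore
\[
\tau(Q-K)\geq\tau(g)+\tau(U)-O(1)\geq T-O(\log T).
\]
Since $\kappa<1$, the two estimates are incompatible for large $T$.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
The series $\sum_T(17T+1)T^{-3}$ converges. By Lemma~\ref{small} and the
Borel--Cantelli lemma, almost every $s\in V$ lies in only finitely many of the
sets $E_{T,a}$. By Lemma~\ref{cover}, such an $s$ is not bad. Taking
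$\lambda=1/\epsilon$, we conclude that $\Sigma_\epsilon$ is hyperbolic for every
$\epsilon\neq0$.
\end{proof}

\end{document}
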